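\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\tY}{\widetilde{\mathcal{Y}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sw}{\mathsf{w}}
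\newcommand{\p}{\mathfrak{p}}
\newcommand{\PP}{\mathfrak{P}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Galois theory of $q$-characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frenkel and Hernandez identified the ring $\K$ of $q$-characters of a quantum affine algebra with the invariants, in a ring $\Y$ of Laurent polynomials, of an action of the Weyl group $W$ by formal series. We prove that one element of $W$ suffices: if $w$ involves every simple reflection and the $w$-translate of $f\in\Y$ is merely algebraic over $\Y$, then $f\in\K$. We determine the algebraic relations between $\Y$ and its translates, classify the shift-stable fields between the fraction fields of $\K$ and $\Y$, and show that $W$ is the full group of symmetries of the $q$-characters. We also prove that $\Y$ is a free $\K$-module. These results hold for every simple Lie algebra, and a version of the first one holds for every symmetrizable Kac--Moody algebra.
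\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a complex simple Lie algebra $\g$ with weight lattice $P$ and Weyl group $W=\langle s_i\rangle_{i\in I}$. The characters of finite-dimensional $\g$-modules span the ring $\Z[P]^W$, and the inclusion $\Z[P]^W\subset\Z[P]$ is well understood. The extension of the fraction fields is Galois with group $W$. Thus the characters determine $W$, and the subgroups of $W$ classify the intermediate fields. Furthermore, $\Z[P]$ is a free $\Z[P]^W$-module, by a theorem of Pittie and Steinberg \cite{P,St2}.

Now fix $q\in\C^\times$ of infinite order. The $q$-character homomorphism of Frenkel and Reshetikhin \cite{FR} identifies the Grothendieck ring of finite-dimensional type 1 modules over $U_q(\widehat\g)$ with a subring
$$
\K\subset\Y:=\Z[Y_{i,a}^{\pm1}]_{i\in I,\,a\in\C^\times}.
$$
Frenkel and Mukhin \cite{FM} described this subring by means of screening operators. Building on their result, Frenkel and Hernandez \cite{FH1} constructed an action $w\mapsto\Theta_w$ of $W$ on a product $\Pi$ of completions of $\Y$, and proved that
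\begin{equation}\label{old}
\Y^W=\K.
\end{equation}
This action preserves neither $\Y$ nor its fraction field, so the invariant theory of finite groups does not apply to it. Indeed, $\Y$ is transcendental over $\K$. The purpose of this paper is to strengthen \eqref{old} and to establish the $q$-analogues of the other classical statements above. We write $\KK\subset\FF$ for the fraction fields of $\K\subset\Y$. The group $\C^\times$ acts on them by shifts of the spectral parameter.

Our first result, Theorem \ref{one}, is that {\em a single element of $W$ detects $q$-characters}. Let $w$ involve every simple reflection; for instance, it may be a Coxeter element or the reflection in the highest root. If $f\in\Y$ and one component of $\Theta_w(f)$ is algebraic over $\FF$, then $f\in\K$. The same is true with $(\Y,\K)$ replaced by $(\FF,\KK)$. The theorem also determines the invariants of every subgroup of $W$, and shows that the condition on $w$ is necessary.

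The reason is that {\em the relations between $\FF$ and its translates are governed by the Bruhat order} (Theorem \ref{galois}). For a Galois extension $F/K$, the prime ideals of $F\otimes_KF$ are labeled by the Galois group. We show that the shift-stable prime ideals of $\FF\otimes_\KK\FF$ are labeled by $W$, and that their inclusions are given by the Bruhat order. The longest element $w_0$ gives the zero ideal, so all relations between $\FF$ and $\Theta_{w_0}(\FF)$ follow from the invariance of $q$-characters. We also obtain a Galois correspondence: there are exactly $2^{|I|}$ shift-stable fields between $\KK$ and $\FF$, one for each standard parabolic subgroup of $W$.

Next, we prove a converse to \eqref{old}: {\em the $q$-characters have no other symmetries} (Theorem \ref{full}). Every shift-equivariant homomorphism from $\Y$ to one of the completions which fixes $\K$ comes from an element of $W$. Finally, {\em $\Y$ is a free $\K$-module} (Theorem \ref{free}).

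The proofs use the discrete Miura transformation, which presents $\Spec\Y$ as a part of a flag bundle over $\Spec\K$. This geometric setting is due to others. Flags preserved by a difference oper, and the reflections acting on them, were studied in \cite{MV,FKSZ}. Francone and Leclerc \cite{FL1,FL2} proved that the discrete Miura transformation computes $q$-characters in simply-laced types. Zeitlin \cite{Z} extended this to all types, using a simply-laced group $G$ with a diagram automorphism, and derived the Weyl group action of \cite{FH1} from an action of $G$ on universal Wronskians. Section \ref{flags} is a self-contained version of these constructions over $\Z$. Related symmetries of the Grothendieck ring of the category $\mathcal O$ were obtained for simply-laced $\g$ in \cite{KLLPW,FH2}. For $q$ a root of unity, a birational action of $W$ and its invariants were studied by Inoue and Yamazaki \cite{In,IY}.

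We add two main ingredients to this setting. One is Proposition \ref{stable}, which says that a subvariety of a power of the flag variety, defined over the field of $q$-characters and compatible with the shift, is stable under all of $G$. It is a form of the principle that a generic linear difference equation has the largest possible Galois group in the sense of \cite{PS}, although we do not use that theory. The other is a filtration of $\Y$ by orders of poles, whose successive quotients are free. To our knowledge, Theorems \ref{one}--\ref{free} are new.

Here is the plan of the paper. Section \ref{results} recalls the Weyl group action and states the results. In Section \ref{flags} we construct the flag bundle, and in Section \ref{freeness} the filtration. Theorems \ref{one} and \ref{free} are proved in Section \ref{relations}, and Theorems \ref{galois} and \ref{full} in Section \ref{symmetries}. In Section \ref{KM} we prove a version of Theorem \ref{one} for symmetrizable Kac--Moody algebras. The other three theorems are established in finite type only.

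\section{The Weyl group action and the main results}\label{results}

In this section we recall the construction of \cite{FH1} and formulate our theorems.

\subsection{Completions}

Let $(C_{i,j})_{i,j\in I}$ be the Cartan matrix of $\g$, so that $\alpha_i=\sum_jC_{j,i}\omega_j$. Let $d_i$ be the coprime positive integers with $d_iC_{i,j}=d_jC_{j,i}$, and put $q_i=q^{d_i}$. The variable $Y_{i,a}$ has weight $\omega_i$, and
\begin{equation}\label{A}
A_{i,a}:=Y_{i,aq_i^{-1}}Y_{i,aq_i}\prod_{j\ne i}\ \prod_{r=1}^{-C_{j,i}}Y_{j,aq_j^{C_{j,i}+2r-1}}^{-1}
\end{equation}
has weight $\alpha_i$.

For $v\in W$, let $\tY^v$ be the ring of formal integer combinations of monomials which have finitely many terms of each weight, and whose weights are mapped by $v$ into a finite union of cones $\lambda-\sum_i\Z_{\ge0}\alpha_i$. We embed $\Y$ diagonally in $\Pi:=\prod_v\tY^v$ and write $E_v:\Pi\to\tY^v$ for the projections. The group $\C^\times$ acts on all these rings by $\tau_b(Y_{i,a})=Y_{i,ab}$.

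Define an invertible element $\Sigma_{i,a}\in\Pi$ by
$$
E_v(\Sigma_{i,a})=
\begin{cases}
1+A_{i,a}^{-1}+A_{i,a}^{-1}A_{i,aq_i^{-2}}^{-1}+\cdots&\text{if }v(\alpha_i)>0,\\[1mm]
-A_{i,aq_i^2}-A_{i,aq_i^2}A_{i,aq_i^4}-\cdots&\text{if }v(\alpha_i)<0.
\end{cases}
$$
It satisfies $\Sigma_{i,a}=1+A_{i,a}^{-1}\Sigma_{i,aq_i^{-2}}$. The endomorphism $\Theta_i$ of $\Pi$ maps $\tY^{vs_i}$ to $\tY^v$ by the termwise substitution
\begin{equation}\label{Theta}
Y_{i,a}\mapsto Y_{i,a}A_{i,aq_i^{-1}}^{-1}\frac{\Sigma_{i,aq_i^{-3}}}{\Sigma_{i,aq_i^{-1}}}
=Y_{i,a}\bigl(1-\Sigma_{i,aq_i^{-1}}^{-1}\bigr),\qquad Y_{j,a}\mapsto Y_{j,a}\quad(j\neq i),
\end{equation}
expanded in $\tY^v$. It commutes with the $\tau_b$.

\begin{thm}[{\cite[Theorems 3.4 and 5.1]{FH1}}]\label{FH}
The assignment $s_i\mapsto\Theta_i$ extends to an action $w\mapsto\Theta_w$ of $W$ on the ring $\Pi$, and $\Y^W=\K$.
\end{thm}

Choose an injective homomorphism $P\to\mathbb R$ which is positive on the roots $v^{-1}(\alpha_i)$. Every nonzero element of $\tY^v$ has a weight at which this homomorphism is maximal, called its {\em leading weight}. Since $\Y$ is a domain, so is $\tY^v$. Let $\EE$ be its fraction field. The leading weight extends to a $\C^\times$-invariant homomorphism $\EE^\times\to P$.

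We fix an arbitrary $v$, and set
$$
\theta_w:=E_v\circ\Theta_w|_\Y,\qquad w\in W.
$$
As $\Theta_w$ maps $\tY^{vw}$ isomorphically onto $\tY^v$, the map $\theta_w$ extends to an embedding $\FF\to\EE$. We regard $\FF$ as a subfield of $\EE$ via $\theta_e$.

\subsection{Statement of the results}

For a subgroup $\Gamma\subset W$, let $\FF^\Gamma$ consist of the $f\in\FF$ such that $\theta_w(f)=f$ for all $w\in\Gamma$ and all choices of $v$. Then $\Y^\Gamma=\Y\cap\FF^\Gamma$. Let $\supp(w)\subset I$ be the set of letters in a reduced word of $w$. For $J\subset I$, put $W_J=\langle s_j\rangle_{j\in J}$.

\begin{thm}\label{one}
Let $w\in W$, $J=\supp(w)$ and $f\in\FF$. For any one choice of $v$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\theta_w(f)$ is algebraic over $\FF$;
\item[(b)] $\theta_w(f)=f$;
\item[(c)] $f\in\FF^{W_J}$;
\item[(d)] $f$ is a ratio of two elements of $\Y^{W_J}$.
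\end{enumerate}
In particular, a subgroup $\Gamma\subset W$ satisfies $\Y^\Gamma=\K$ if and only if it lies in no $W_J$ with $J\ne I$. In that case $\FF^\Gamma=\KK$.
\end{thm}

Let $\p_w$ be the kernel of the homomorphism
$$
\FF\otimes_\KK\FF\to\EE,\qquad f\otimes f'\mapsto f\,\theta_w(f').
$$

\begin{thm}\label{galois}
{\rm(1)} The ideal $\p_w$ does not depend on $v$. The map $w\mapsto\p_w$ is a bijection from $W$ to the set of $\C^\times$-stable prime ideals of $\FF\otimes_\KK\FF$. We have $\p_{w_0}=0$, and $\p_w\subset\p_{w'}$ if and only if $w'\le w$ in the Bruhat order.

{\rm(2)} The map $J\mapsto\FF^{W_J}$ is a bijection from the set of subsets of $I$ to the set of $\C^\times$-stable fields between $\KK$ and $\FF$.
\end{thm}

\begin{thm}\label{full}
{\rm(1)} The maps $\theta_w$, $w\in W$, are the only $\C^\times$-equivariant homomorphisms of $\K$-algebras $\Y\to\EE$.

{\rm(2)} The projection $E_v$ is injective on the subring of $\Pi$ generated by all the $\Theta_w(\Y)$. If $\LL$ is the fraction field of this subring, then $W$ is the group of all $\C^\times$-equivariant automorphisms of $\LL$ over $\KK$.
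\end{thm}

\begin{thm}\label{free}
For any subgroups $\Gamma\subset\Gamma'$ of $W$, the ring $\Y^\Gamma$ is a free $\Y^{\Gamma'}$-module with a basis containing $1$. In particular, $\Y$ is a free $\K$-module.
\end{thm}

\begin{rem}
The assumption on $q$ cannot be dropped from Theorem \ref{one}. At a root of unity the recurrence for $\Sigma_{i,a}$ is periodic and has a solution in $\FF$. Formula \eqref{Theta} then sends $Y_{i,a}$ to a rational function different from $Y_{i,a}$.
\end{rem}

\section{The flag bundle}\label{flags}

In this section we interpret the variables $Y_{i,a}$ in terms of a flag, and the operators $\Theta_i$ as modifications of this flag. As explained in the introduction, this follows \cite{FL2,Z}.

\subsection{Unfolding}

\begin{defi}
The color of $Y_{i,b}$ is the pair $(i,bq_i^{2\Z})$; it is said to lie over $i$. Two colors $c=(i,bq_i^{2\Z})$ and $c'=(j,b'q_j^{2\Z})$ are adjacent, written $c\sim c'$, if $C_{i,j}<0$ and $b'/b$ is an odd power of $q^{\min(d_i,d_j)}$.
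\end{defi}

The group $\C^\times$ acts on the graph of colors, transitively on the colors over each $i$. Choose $\epsilon_i\in\Z/2\Z$ with $\epsilon_i+\epsilon_j\equiv\min(d_i,d_j)$ whenever $C_{i,j}<0$, and a set $\mathcal S$ of representatives of $\C^\times/q^{2\Z}$. Each variable is uniquely of the form $Y_{i,aq^p}$ with $a\in\mathcal S$ and $p\equiv\epsilon_i$. We call $p$ its {\em level}. Distinct variables of the same level have distinct, non-adjacent colors.

For fixed $a$, the colors of these variables form a connected component of the graph, with $d_i$ vertices over $i$. The element $q^2$ acts on it by an automorphism $\sigma$. This component is the Dynkin diagram of $\g$ if $\g$ is simply-laced, and is given by the table below otherwise.

Let $h^\vee$ be the dual Coxeter number of $\g$, and put
$$
\kappa=h^\vee\max_id_i,\qquad\vartheta=\pi/\kappa,\qquad[m]=\sin(m\vartheta)/\sin\vartheta.
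$$
We will need positive numbers $\nu_i$ such that
\begin{equation}\label{PF}
2\cos(d_i\vartheta)\,\nu_i=\sum_{j\ne i}[-C_{j,i}]\,\nu_j,\qquad i\in I.
\end{equation}
In simply-laced types we take the Perron--Frobenius eigenvector of the Dynkin diagram, whose eigenvalue is $2\cos(\pi/h^\vee)$. In the other types, with the vertices numbered along the diagram, substitution shows that the last column below is a solution.
$$
\begin{array}{c|c|c|c|c}
\g&(d_i)&\text{component}&\kappa&(\nu_i)\\ \hline
B_n&(2,\dots,2,1)&A_{2n-1}&4n-2&([2],[4],\dots,[2n-2],[2n]/[2])\\
C_n&(1,\dots,1,2)&D_{n+1}&2n+2&([1],[2],\dots,[n])\\
F_4&(1,1,2,2)&E_6&18&([1],[2],[3],[3]/(2\cos2\vartheta))\\
G_2&(1,3)&D_4&12&([1],[2])
\end{array}
$$

Let $S\subset\mathcal S$ be finite and nonempty. Denote by $\Y_S$ the ring of Laurent polynomials in the variables $Y_{i,aq^p}$ with $a\in S$ and $p\equiv\epsilon_i$, and by $\FF_S$ its fraction field. Thus $\Y=\bigcup_S\Y_S$. We usually suppress the dependence on $S$ in the rest of the notation. The colors of these variables form a simply-laced Dynkin diagram $\sI$ with $|S|$ components. Let $\sW$ be its Weyl group and $\sw_0$ the longest element. In all cases, the length of $\sw_0$ is $N=|S|\,|I|\,\kappa/2$.

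For $J\subset I$, let $\hat J\subset\sI$ be the set of colors over the elements of $J$. Let $\hat s_i$ be the product of the commuting reflections $s_c$ with $c\in\sI$ over $i$. We use the following standard facts on folding \cite{St1,Na}. The map $s_i\mapsto\hat s_i$ extends to an embedding $W\to\sW$, $w\mapsto\hat w$, which takes reduced words to reduced words and $w_0$ to $\sw_0$. We have $w'\le w$ if and only if $\hat w'\le\hat w$. For $|S|=1$, the image is the subgroup fixed by $\sigma$.

The next lemma belongs to the combinatorics of twisted Auslander--Reiten quivers \cite{OS,FO}. We include a short proof.

\begin{lem}\label{word}
The variables of $\Y_S$ can be numbered as $Y_k$, $k\in\Z$, with colors $c_k$ and non-increasing levels $p_k$, so that $p_{k+N}=p_k-\kappa$, $c_{k+2N}=c_k$, and any $N$ consecutive letters $c_k$ form a reduced word of $\sw_0$.
\end{lem}

\begin{proof}
Start with any numbering with non-increasing levels. Let $c_k$ lie over $i_k$, and let $k^+$ be the next index of color $c_k$. For $Y_k=Y_{i,b}$, put $A_k=A_{i,bq_i^{-1}}$. Formula \eqref{A} becomes
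\begin{equation}\label{Ak}
A_k=Y_kY_{k^+}\prod_{k<l<k^+,\ c_l\sim c_k}Y_l^{-1}.
\end{equation}
Any $\kappa$ consecutive levels contain $N$ variables, say $Y_1,\dots,Y_N$. The roots $\beta_k=s_{c_1}\cdots s_{c_{k-1}}(\alpha_{c_k})$ satisfy
$$
\beta_k+\beta_{k^+}=\sum_{k<l<k^+,\ c_l\sim c_k}\beta_l,\qquad 1\le k<k^+\le N.
$$
Those attached to the first occurrences of the colors are linearly independent, and these relations determine the others. By \eqref{PF}, the numbers $\nu_{i_k}e^{\sqrt{-1}\vartheta p_k}$ satisfy the same relations. They are therefore the values of a linear form on the $\beta_k$. Since they lie in an open half-plane, no two of the $\beta_k$ are opposite. Hence $(c_1,\dots,c_N)$ is reduced, and it represents $\sw_0$.

Define $c^*$ by $s_{c^*}=\sw_0s_c\sw_0$. Comparing the words for the levels in $(p-\kappa,p]$ and in $[p-\kappa,p)$, we see that $*$ maps the colors of level $p$ onto those of level $p-\kappa$. So we may order the variables within the levels in such a way that $c_{k+N}=c_k^*$. Then the equality $s_{c_{k+1}}\cdots s_{c_{k+N}}=\sw_0$ for one $k$ implies it for all $k$.
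\end{proof}

We fix such a numbering and put $\tau=\tau_{q^{-2\kappa}}$, so that $\tau(Y_k)=Y_{k+2N}$.

\subsection{The Miura transformation}

Let $G$ be the split simply-connected group over $\Z$ with diagram $\sI$. Let $H$ be its maximal torus, $U$ and $U^-$ its positive and negative unipotent subgroups, and $\varphi_c:SL_2\to G$ the homomorphisms attached to $c\in\sI$. Put $B=HU^-$ and $X=G/B$. Denote by $o$ the base point of $X$ and by $\Omega=Uo\simeq U$ the big cell. Set
$$
x_c(t)=\varphi_c\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
\dot s_c=\varphi_c\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad L_c(t)=x_c(t)\dot s_c,
$$
$$
M_c(y)=x_c(y)\dot s_cx_c(y^{-1})=\varphi_c\begin{pmatrix}y&0\\1&y^{-1}\end{pmatrix}\in B.
$$
Let $\dot\sw_0$ be the product of the $\dot s_c$ along any reduced word of $\sw_0$.

The following standard facts hold for points over any commutative ring. An element of $U\dot s_cU$ is uniquely of the form $L_c(t)u$ with $u\in U$. The products of the $L_c(t)$ along a reduced word of $\sw_0$ fill $U\dot\sw_0$. Both unipotent factors of an element of $U\dot\sw_0U$ are unique. In addition,
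\begin{equation}\label{cell}
B\cap U\dot s_cU=\{M_c(y)\mid y\text{ invertible}\}.
\end{equation}
Indeed, write an element of $U\dot s_cU$ as $u\,x_c(y)\dot s_cx_c(y')$, with $u$ in the product of the positive root subgroups other than that of $\alpha_c$. If it lies in $B$, then $u$ lies in the parabolic subgroup generated by $B$ and $\varphi_c(SL_2)$, so $u=1$. The remaining $2\times2$ matrix is lower triangular exactly when $yy'=1$.

\begin{lem}\label{gauge}
Let $(y_k)_{k\in\Z}$ be units of a commutative ring $R$. There are unique $t_k\in R$ and $u_k\in U(R)$ such that
\begin{equation}\label{Miura}
u_{k-1}M_{c_k}(y_k)=L_{c_k}(t_k)u_k,\qquad k\in\Z.
\end{equation}
\end{lem}

\begin{proof}
Equation \eqref{Miura} is a recursion which defines $(t_k,u_k)$ in terms of $u_{k-1}$. After $N$ steps, Lemma \ref{word} gives
\begin{equation}\label{window}
M_{c_{k-N+1}}(y_{k-N+1})\cdots M_{c_k}(y_k)\in U\dot\sw_0u_k,
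\end{equation}
so $u_k$ does not depend on $u_{k-N}$. This proves uniqueness. For existence, start the recursion with $u_l=1$. The terms with $k>l+N$ do not depend on $l$, and we let $l\to-\infty$.
\end{proof}

Let $\T=\Z[T_k]_{k\in\Z}$ be a polynomial ring and $\TT$ its fraction field. Put $L_k=L_{c_k}(T_k)$, and define $g_k\in G(\T)$ for all $k\in\Z$ by $g_0=1$ and $g_k=g_{k-1}L_k$. The intersection $\bigcap_kg_k\Omega$ in $X_\T$ is understood as the inverse limit of the finite intersections. It is the spectrum of a localization of $\T\otimes\Z[U]$.

\begin{prop}\label{bundle}
The map $(y_k)\mapsto((t_k),u_0o)$ is an isomorphism
$$
\Spec\Y_S\simeq\bigcap_{k\in\Z}g_k\Omega.
$$
\end{prop}

\begin{proof}
We compare the points over a ring $R$. By \eqref{Miura} we have $g_k^{-1}u_0o=u_ko$, so the map takes values in the intersection. Conversely, let $((t_k),x)$ be a point of the intersection, and define $u_k\in U(R)$ by $g_k^{-1}x=u_ko$. Then $u_{k-1}^{-1}L_{c_k}(t_k)u_k$ fixes $o$. By \eqref{cell}, it equals $M_{c_k}(y_k)$ for a unique unit $y_k$. The two constructions are mutually inverse by Lemma \ref{gauge}.
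\end{proof}

From now on we take $y_k=Y_k$ and write $M_k=M_{c_k}(Y_k)$. We identify $T_k$ with $t_k\in\Y_S$. Then $\FF_S=\TT(X)$, and
$$
\Phi:=u_0o=g_ku_ko\in X(\Y_S)
$$
gives the generic point of $X_\TT$. The uniqueness in Lemma \ref{gauge} implies that $\tau(T_k)=T_{k+2N}$ and $\tau(u_k)=u_{k+2N}$. Hence
\begin{equation}\label{hor}
\Phi=g_{2N}\,\tau(\Phi).
\end{equation}
It also implies that the construction for $S$ is the product of the constructions for the elements of $S$, with the induced numberings.

\subsection{The action on flags}

For $\sw\in\sW$, let $O_\sw$ be the $G$-orbit of $(o,\sw o)$ in $X\times X$. A pair of flags in $O_\sw$ is said to be in {\em relative position} $\sw$. For a color $c$ over $i$, let $\theta_c:\Y\to\EE$ be the homomorphism which agrees with $\theta_{s_i}$ on the variables of color $c$ and fixes the others. We have $\tau_b\theta_c=\theta_{bc}\tau_b$. In particular, $\theta_c$ commutes with $\tau$.

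\begin{prop}\label{position}
The maps $\theta_w$, $w\in W$, and $\theta_c$, $c\in\sI$, fix $\T$ pointwise. Moreover,
$$
(\Phi,\theta_w\Phi)\in O_{\hat w}(\EE),\qquad(\Phi,\theta_c\Phi)\in O_{s_c}(\EE).
$$
\end{prop}

\begin{proof}
For $Y_k=Y_{i,b}$, put $\Sigma_k=\Sigma_{i,bq_i^{-1}}$. Then $\Sigma_k=1+A_k^{-1}\Sigma_{k^+}$ and $\Theta_i(Y_k)=Y_k(1-\Sigma_k^{-1})$. Given a color $c\in\sI$ over $i$ and any $k\in\Z$, let $l$ be the least index of color $c$ greater than $k$, and set
$$
\xi_{c,k}=Y_l\Sigma_l^{-1}\prod_{k<j<l,\ c_j\sim c}Y_j^{-1}\in\Pi^\times.
$$
If $c_k\ne c$, then $M_kx_c(\xi)M_k^{-1}$ equals $x_c(Y_k^{-1}\xi)$ when $c_k\sim c$, and $x_c(\xi)$ otherwise. If $c_k=c$, then $\xi_{c,k-1}=Y_k/\Sigma_k$, while \eqref{Ak} gives $\xi_{c,k}=Y_k^{-1}/(\Sigma_k-1)$. So in this case
$$
Y_k-\xi_{c,k-1}=\Theta_i(Y_k),\qquad Y_k^{-1}+\xi_{c,k}=\Theta_i(Y_k)^{-1}.
$$
Altogether,
$$
x_c(\xi_{c,k-1})^{-1}M_k\,x_c(\xi_{c,k})=
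\begin{cases}M_k&\text{if }c_k\ne c,\\ M_c(\Theta_i(Y_k))&\text{if }c_k=c.\end{cases}
$$
By Lemma \ref{gauge}, $\theta_c$ fixes the $T_k$ and sends $u_k$ to $u_kx_c(E_v\xi_{c,k})$. Since $x_c(\xi)\in B\dot s_cB$ for invertible $\xi$, the statements about $\theta_c$ follow.

The colors over $i$ are pairwise non-adjacent. Hence the same identity gives $\Theta_i(M_k)=n_{k-1}^{-1}M_kn_k$, where $n_k$ is the product of the $x_c(\xi_{c,k})$ over these colors. Therefore $\Theta_i(T_k)=T_k$ and $\Theta_i\Phi=u_0n_0o$. Applying $E_v\Theta_w$, we find that $(\theta_w\Phi,\theta_{ws_i}\Phi)\in O_{\hat s_i}$ for every $w$. Relative positions multiply when their lengths add, so induction on the length of $w$ finishes the proof.
\end{proof}

\section{Freeness}\label{freeness}

In this section we prove a geometric form of Theorem \ref{free}.

For $\sJ\subset\sI$, let $B_\sJ\supset B$ be the corresponding parabolic subgroup, $X_\sJ=G/B_\sJ$, and $\Omega_\sJ=Uo$ the big cell of $X_\sJ$. There is a $G$-equivariant line bundle $\mathcal L$ on $X_\sJ$ with a $U$-invariant section $\Delta$ whose non-vanishing locus is $\Omega_\sJ$. Namely, $\Delta$ is the primitive highest weight section for the sum of the fundamental weights of $G$ labeled by $\sI\setminus\sJ$ (see \cite[Part II]{J}). Define $\R_\sJ$ by
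$$
\Spec\R_\sJ=\bigcap_{k\in\Z}g_k\Omega_\sJ\subset(X_\sJ)_\T.
$$
Its fraction field is $\TT(X_\sJ)$. We have $\R_\emptyset=\Y_S$ and $\R_\sI=\T$. For $\sJ\subset\sJ'$, the projection $X_\sJ\to X_{\sJ'}$ gives an inclusion $\R_{\sJ'}\subset\R_\sJ$.

\begin{prop}\label{freegeom}
For $\sJ\subset\sJ'$, the ring $\R_\sJ$ is a free $\R_{\sJ'}$-module with a basis containing $1$.
\end{prop}

\begin{proof}
Let $Z_0=B_{\sJ'}/B_\sJ\subset X_\sJ$. It is smooth and projective over $\Z$, with geometrically integral fibers, and $\Delta$ is nonzero on each fiber. The groups $V_m=H^0(Z_0,\mathcal L^m)$ are free of finite rank, and $V_0=\Z$.

The quotient $V_m/\Delta V_{m-1}$ is also free. Indeed, suppose that $\ell s=\Delta s'$ for a prime $\ell$. Then $s'$ vanishes on the integral scheme $Z_0\otimes\Z/\ell$. Hence $s'\in\ell V_{m-1}$ and $s\in\Delta V_{m-1}$.

Put $R=\R_{\sJ'}$, and let $Z\subset(X_\sJ)_R$ be the fiber over the tautological point of $X_{\sJ'}(R)$. Then $\Spec\R_\sJ$ is the locus in $Z$ where none of the sections $\Delta_k:=g_k\Delta$ vanishes. Choose a sequence $k_1,k_2,\dots$ in which every integer occurs infinitely often. Then $\R_\sJ$ is the increasing union of the $R$-modules
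$$
F_m=(\Delta_{k_1}\cdots\Delta_{k_m})^{-1}H^0(Z,\mathcal L^m),\qquad m\ge0.
$$

For each $k$, the tautological point can be written as $\gamma_ko$ with $\gamma_k\in g_kU(R)$. The element $\gamma_k$ maps $(Z_0)_R$ isomorphically onto $Z$. It maps $\Delta$ to $\Delta_k$, because $\Delta$ is $U$-invariant. Since $R$ is flat over $\Z$, we get $F_0=R$ and, using $\gamma_{k_m}$,
$$
F_m/F_{m-1}\simeq H^0(Z,\mathcal L^m)/\Delta_{k_m}H^0(Z,\mathcal L^{m-1})\simeq(V_m/\Delta V_{m-1})\otimes R.
$$
These modules are free. Lifts of their bases, together with $1$, form a basis of $\R_\sJ$.
\end{proof}

Expanding an element of $\Y_S$ in a basis over $\R_\sJ$ which contains $1$, we deduce that
\begin{equation}\label{inter}
\Y_S\cap\TT(X_\sJ)=\R_\sJ.
\end{equation}

\begin{example}
Let $\g=\mathfrak{sl}_2$ and $Y_k=Y_{1,q^{-2k}}$. Then $u_k=x(Y_k^{-1})$, and $T_k=Y_k+Y_{k-1}^{-1}$ is a fundamental $q$-character. In the trivialization $\Delta_0=1$ we have $\Delta_k=\Delta_{k-1}Y_k$. The proof shows that $1$ and the monomials $\Delta_{k_m-1}^m(\Delta_{k_1}\cdots\Delta_{k_m})^{-1}$, $m\ge1$, form a basis of $\Z[Y_k^{\pm1}]_{k\in\Z}$ over $\Z[T_k]_{k\in\Z}$.
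\end{example}

\section{Relations between Weyl translates and subrings of invariants}\label{relations}

In this section we show that the relative position found in Proposition \ref{position} is the only constraint on the pair $(\Phi,\theta_w\Phi)$. We then derive Theorems \ref{one} and \ref{free}.

\subsection{Horizontal points}

\begin{defi}
Let $R$ be a $\TT$-algebra with an automorphism $\tau$ extending that of $\TT$. A point $z\in X^m(R)$ is called horizontal if $z=g_{2N}\,\tau(z)$, where $G$ acts diagonally.
\end{defi}

By \eqref{hor}, the image of $\Phi$ under any $\tau$-equivariant homomorphism of $\T$-algebras $\Y_S\to R$ is horizontal.

\begin{prop}\label{stable}
Let $z\in X^m(R)$ be horizontal. Then the Zariski closure $Z$ of its image in $X^m_\TT$ is $G$-stable.
\end{prop}

\begin{proof}
Iterating the definition gives $z=g_{2Nn}\tau^n(z)$, and therefore
$$
Z=g_{2Nn}\,\tau^n(Z),\qquad n\ge1.
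$$
Here $\tau$ acts on the coefficients of the equations of $Z$. Choose $l\ge0$ such that $Z$ is defined over $\Q(T_k)_{|k|\le l}$. Then $\tau^n(Z)$ is defined over $\Q(T_k)_{|k-2Nn|\le l}$.

The group $G$ is generated by $U$ and $U^-$, so $(UU^-)^j$ is dense in $G_\Q$ for some $j$. Put $r=2Nj$. By Lemma \ref{word}, as $T_{l+1},\dots,T_{l+r}$ vary, the product
$$
\gamma=L_{l+1}\cdots L_{l+r}
$$
runs over $(U\dot\sw_0)^{2j}=(UU^-)^j\dot\sw_0^{2j}$. Let $\TT'$ be the field generated by all the other $T_k$. It follows that $\gamma$ is a generic point of $G$ over $\TT'$.

Now take $n$ with $2Nn-l>l+r$, and write $g_{2Nn}=g_l\gamma g'$. Both $g_l$ and $g'$ belong to $G(\TT')$. So the varieties $Z_1=g_l^{-1}Z$ and $Z_2=g'\tau^n(Z)$ are defined over $\TT'$, and $\gamma Z_2=Z_1$. The set $\{g\in G\mid gZ_2=Z_1\}$ is closed and defined over $\TT'$. It contains a generic point, so it is all of $G$. Thus $Z_1=Z_2$ is $G$-stable, and so is $Z=g_lZ_1$.
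\end{proof}

The ring $\FF_S\otimes_\TT\FF_S$ is a localization of the coordinate ring of $(\Omega\times\Omega)_\TT$. Its prime ideals are the points of $(X\times X)_\TT$ whose two projections are generic. In particular, the generic point of $O_\sw$ defines a prime ideal $\PP_\sw$. The closure relations between these orbits give
\begin{equation}\label{Bruhat}
\PP_{\sw_0}=0,\qquad\PP_\sw\subset\PP_{\sw'}\iff\sw'\le\sw.
\end{equation}

\begin{cor}\label{kernel}
A horizontal point of a $G$-orbit in $X^m$, with values in a field, lies over the generic point of this orbit over $\TT$. In particular, the kernel of
$$
\FF_S\otimes_\TT\FF_S\to\EE,\qquad f\otimes f'\mapsto f\,\theta_w(f'),
$$
is $\PP_{\hat w}$. Each $\theta_c$ extends to $\FF$, and for $c\in\sI$ the analogous kernel is $\PP_{s_c}$.
\end{cor}

\begin{proof}
The closure of the point is $G$-stable, so it contains the orbit. Now apply Proposition \ref{position}. For $c\in\sI$, the flag $\theta_c\Phi$ is then generic, which means that $\theta_c$ is injective on $\Y_S$. Since $S$ can be taken arbitrarily large, $\theta_c$ extends to $\FF$.
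\end{proof}

\begin{lem}\label{descent}
Let $\sw\in\sW$, $\sJ=\supp(\sw)$ and $f\in\FF_S$. The following are equivalent:
\begin{enumerate}
\item[(i)] $f\otimes1-1\otimes f\in\PP_\sw$;
\item[(ii)] $\theta_c(f)=f$ for all $c\in\sJ$;
\item[(iii)] $f\in\TT(X_\sJ)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $s_c\le\sw$ for $c\in\sJ$, so (i) implies (ii) by \eqref{Bruhat} and Corollary \ref{kernel}.

The closure of $O_{s_c}$ consists of the pairs $(go,gbo)$ with $g\in G$ and $b\in B_{\{c\}}$. Hence (ii) says that the rational function $g\mapsto f(go)$ is invariant under right translation by each $B_{\{c\}}$, $c\in\sJ$. Together with $B$ these subgroups generate $B_\sJ$, which gives (iii).

Finally, two flags in relative position $\sw$ have the same image in $X_\sJ$. So (iii) implies (i).
\end{proof}

\subsection{Proof of Theorem \ref{one}}

Choose $S$ with $f\in\FF_S$. By Corollary \ref{kernel} and Lemma \ref{descent}, condition (b) is equivalent to $f\in\TT(X_{\hat J})$. This does not depend on $v$, and it implies the same condition for every subset of $J$. Hence (b) and (c) are equivalent. Using \eqref{inter}, we obtain
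\begin{equation}\label{ident}
\FF_S\cap\FF^{W_J}=\TT(X_{\hat J}),\qquad\Y_S\cap\Y^{W_J}=\R_{\hat J}.
\end{equation}
This gives the equivalence of (c) and (d).

For $J=I$, formula \eqref{ident} and Theorem \ref{FH} show that $\T=\Y_S\cap\K$. Consequently,
\begin{equation}\label{limit}
\FF\otimes_\KK\FF=\varinjlim_S\ \FF_S\otimes_\TT\FF_S,\qquad\p_w=\varinjlim_S\ \PP_{\hat w}.
\end{equation}
In particular, $\p_w\subset\p_e$.

Assume (a), and let $\sum_ja_jx^j\in\FF[x]$ be the minimal polynomial of $\theta_w(f)$. Then $\sum_ja_j\otimes f^j$ belongs to $\p_w$, and hence to $\p_e$. So this irreducible polynomial has the root $f\in\FF$, and it must be $x-f$. This proves (b). The converse is obvious.

For a subgroup $\Gamma$, it follows that
\begin{equation}\label{Gamma}
\FF^\Gamma=\FF^{W_J},\qquad\Y^\Gamma=\Y^{W_J},\qquad\text{where }J=\bigcup_{w\in\Gamma}\supp(w).
\end{equation}
Since $Y_{i,a}\in\Y^{W_J}$ exactly when $i\notin J$, the last assertions of the theorem follow.\qed

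\subsection{Proof of Theorem \ref{free}}

By \eqref{Gamma}, we may assume that $\Gamma=W_J$ and $\Gamma'=W_{J'}$ with $J\subset J'$. The ring $\R_{\hat J}$ for $S$ is the tensor product over $\Z$ of the corresponding rings for the elements of $S$. So \eqref{ident} gives
$$
\Y^{W_J}=\bigotimes_{a\in\mathcal S}\bigl(\Y_{\{a\}}\cap\Y^{W_J}\bigr),
$$
and likewise for $J'$. By Proposition \ref{freegeom}, each factor has a basis containing $1$ over the corresponding factor for $J'$. The products of basis elements, almost all of them equal to $1$, form the required basis.\qed

\section{The Galois correspondence and the group of symmetries}\label{symmetries}

In this section we prove Theorems \ref{galois} and \ref{full}. Up to now we have used only the shift $\tau$. The remaining shifts are what distinguishes $W$ inside $\sW$.

\subsection{Prime ideals}

\begin{lem}\label{fold}
Let $\EE'$ be a field with an action of $\C^\times$, and let $\phi,\phi':\Y\to\EE'$ be equivariant homomorphisms which agree on $\K$. There is $w\in W$ such that $(\phi\Phi,\phi'\Phi)\in O_{\hat w}$ for every $S$.
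\end{lem}

\begin{proof}
We have $\Phi=g_ku_ko$ and $\phi(g_k)=\phi'(g_k)$. So for every $k$, the relative position in question is that of $\phi(u_k)o$ and $\phi'(u_k)o$.

For $p\in\Z$, let $u(p)=u_k$, where $k$ is the last index with $p_k\ge p$. By \eqref{window}, $u(p)$ is determined by the product of the $M_l$ of levels $p+\kappa-1,\dots,p$. The factors of equal level commute. Hence the component $u(p)_a$ in the factor $G_a$ of $G$ labeled by $a\in S$ depends neither on $S$ nor on the numbering. The same is then true of the component $\sw_a$ of the relative position.

Let $b\in\C^\times$, and write $ba=a'q^{2r}$ with $a'\in\mathcal S$. The action of $b$ on colors induces an isomorphism $G_a\to G_{a'}$, which sends $\tau_b(u(p)_a)$ to $u(p+2r)_{a'}$. Automorphisms of $\EE'$ preserve relative positions, so this isomorphism sends $\sw_a$ to $\sw_{a'}$. Taking $b=q^2$, we see that $\sw_a$ is fixed by $\sigma$, and thus comes from some $w\in W$. Taking $b=a'/a$, we see that $w$ does not depend on $a$.
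\end{proof}

\begin{proof}[Proof of Theorem \ref{galois}(1)]
The ideals $\p_w$ are prime and $\C^\times$-stable by construction. Formulas \eqref{Bruhat} and \eqref{limit} show that they are independent of $v$, that $\p_{w_0}=0$, and that the inclusions are as stated. In particular, these ideals are distinct.

Let $\p$ be a $\C^\times$-stable prime ideal with residue field $\EE'$. The two tensor factors give homomorphisms $\phi,\phi':\Y\to\EE'$. Take $w$ as in Lemma \ref{fold}. For every $S$, the point $(\phi\Phi,\phi'\Phi)\in O_{\hat w}$ is horizontal. By Corollary \ref{kernel}, the preimage of $\p$ in $\FF_S\otimes_\TT\FF_S$ is $\PP_{\hat w}$. Hence $\p=\p_w$.
\end{proof}

\subsection{Intermediate fields}

\begin{proof}[Proof of Theorem \ref{galois}(2)]
The fields $\FF^{W_J}$ are $\C^\times$-stable. They are distinct, since $Y_{i,a}\in\FF^{W_J}$ exactly when $i\notin J$.

Let $\MM$ be a $\C^\times$-stable intermediate field, and put $\MM_S=\MM\cap\FF_S$. Since the characteristic is zero, the ring $R=\FF_S\otimes_{\MM_S}\FF_S$ is reduced. The two copies of $\Phi$ define a horizontal point of $(X\times X)(R)$. By Proposition \ref{stable}, the closure of its image is a union of orbit closures. So the kernel of $\FF_S\otimes_\TT\FF_S\to R$ is an intersection of ideals $\PP_\sw$. An element $f\in\FF_S$ lies in $\MM_S$ if and only if $f\otimes1=1\otimes f$ in $R$. By Lemma \ref{descent}, there is therefore a subset $\sJ_S\subset\sI$ such that
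\begin{equation}\label{MS}
\MM_S=\{f\in\FF_S\mid\theta_c(f)=f\text{ for all }c\in\sJ_S\}.
\end{equation}

The set of all colors $c$ such that $\theta_c$ fixes $\MM$ pointwise is $\C^\times$-stable. Hence it consists of the colors over some $J\subset I$. Lemma \ref{descent} and \eqref{ident} give $\MM\subset\FF^{W_J}$.

Conversely, let $f\in\FF^{W_J}$. There are finitely many colors $c$ with $\theta_c(f)\ne f$, and none of them lies over $J$. For each of them, choose an element of $\MM$ which is moved by $\theta_c$. Take $S$ so large that $\FF_S$ contains these elements and $f$. Then none of these colors belongs to $\sJ_S$, and \eqref{MS} shows that $f\in\MM$.
\end{proof}

\subsection{Horizontal flags}

\begin{prop}\label{apartment}
There is $h\in G(\EE)$ such that $ho=\Phi$ and the horizontal points of $X(\EE)$ are the flags $h\sw o$, $\sw\in\sW$. In particular, $\theta_w\Phi=h\hat wo$.
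\end{prop}

\begin{proof}
By Proposition \ref{position}, there is $\bar u\in U^-(\EE)$ such that $h=u_0\bar u$ satisfies $ho=\Phi$ and $h\sw_0o=\theta_{w_0}\Phi$. Both flags are horizontal. So $\lambda:=h^{-1}g_{2N}\tau(h)$ fixes $o$ and $\sw_0o$, that is, $\lambda\in H(\EE)$. By \eqref{Miura}, we have $\lambda=\bar u^{-1}M_1\cdots M_{2N}\,\tau(\bar u)$. Projecting from $B$ to $H$, we obtain
$$
\lambda=\prod_{k=1}^{2N}\alpha_{c_k}^\vee(Y_k).
$$
Let $c$ lie over $i$. By \eqref{Ak} and the periodicity of the colors, the monomial $\alpha_c(\lambda)$ has the same weight as the product of the $A_k$ with $1\le k\le2N$ and $c_k=c$. This weight is $(\kappa/d_i)\alpha_i$. Hence $\beta(\lambda)$ is a monomial of nonzero weight for every root $\beta$ of $G$.

A flag $hx$ is horizontal if and only if $x=\lambda\tau(x)$. Write $x=\prod_\beta x_\beta(z_\beta)\,\sw o$ in the usual root coordinates on its Schubert cell. The equation becomes $z_\beta=\beta(\lambda)\tau(z_\beta)$ for all $\beta$. Comparing leading weights, we see that it holds exactly when all the $z_\beta$ vanish.

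The last assertion follows, because $h\hat wo$ is the only horizontal flag in relative position $\hat w$ to $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{full}]
(1) Let $\phi:\Y\to\EE$ be an equivariant homomorphism of $\K$-algebras. By Lemma \ref{fold}, there is $w\in W$ such that $(\Phi,\phi\Phi)\in O_{\hat w}$ for all $S$. The flag $\phi\Phi$ is horizontal, so it equals $\theta_w\Phi$ by Proposition \ref{apartment}. As $\phi$ and $\theta_w$ also agree on $\T$, Proposition \ref{bundle} shows that they agree on every $\Y_S$.

(2) An element of the subring is the image under $\bigotimes_w\Theta_w$ of an element $f$ of the tensor product over $\T$ of $|W|$ copies of some $\Y_S$. Its $v$-component is the value of $f$ at the horizontal point
$$
(\theta_w\Phi)_{w\in W}=h\cdot(\hat wo)_{w\in W}\in X^{|W|}(\EE).
$$
By Corollary \ref{kernel}, this value is zero if and only if $f$ vanishes at the generic point of the orbit $G\cdot(\hat wo)_{w\in W}$. This condition does not depend on $v$. Thus, if one component of the element vanishes, they all do. We may therefore regard $\LL$ as a subfield of $\EE$.

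The group $W$ acts on $\LL$ by equivariant automorphisms over $\KK$. The action is faithful, since the $\theta_w$ are distinct. Let $\gamma$ be any equivariant automorphism of $\LL$ over $\KK$. By (1), after composing it with an element of $W$, we may assume that it fixes $\FF$ pointwise. Again by (1), for each $w$ there is $w'$ with $\gamma\theta_w=\theta_{w'}$. Then $\p_w=\p_{w'}$, so $w=w'$. Hence $\gamma$ fixes every $\theta_w(\Y)$ pointwise, and $\gamma=\mathrm{Id}$.
\end{proof}

\begin{rem}
The orbit in this proof is $G/H$. So the field generated by the translates of $\FF_S$ is $\TT(G/H)$, on which $W$ acts by right translations. This agrees with the action on torus-invariant functions in \cite{Z}. The invariants of this field are the rational functions on $(G/H)/W$ over $\TT$. They include the invariant $\Sigma_{1,a}(1-\Sigma_{1,a})\notin\Y$ found in \cite{FH1} for $\mathfrak{sl}_2$.
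\end{rem}

\section{Kac--Moody algebras}\label{KM}

In this section $(C_{i,j})$ is any symmetrizable generalized Cartan matrix. Here $q$-characters are in general infinite series, and we argue by reduction to rank one.

Take a weight lattice $P$ containing fundamental weights $\omega_i$ and linearly independent simple roots $\alpha_i$. Adjoin to $\Y$ the group ring of the sublattice orthogonal to all coroots, writing $[\lambda]$ for its element of weight $\lambda$. Multiply the right hand side of \eqref{A} by $[\alpha_i-\sum_jC_{j,i}\omega_j]$, so that $A_{i,a}$ has weight $\alpha_i$.

Define $\tY^v$, $\Pi=\prod_v\tY^v$ and $\Theta_i$ as before, with $\Theta_i[\lambda]=[\lambda]$. The substitution \eqref{Theta} still converges. Indeed, it sends a monomial of weight $\mu$ to an element of $\tY^v$ whose weights $\mu'$ satisfy $v(\mu')\le vs_i(\mu)$. Let
$$
\Y^{\mathrm{int}}=\bigcap_{v\in W}\tY^v
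$$
be the ring of the series which lie in all the completions, embedded diagonally in $\Pi$. It contains every element of $\tY^e$ whose set of weights is $W$-stable. In finite type it equals $\Y$.

Fix $i$, and let $\mathfrak c$ be a coset, in the group of monomials, of the subgroup generated by the $A_{i,a}$. Write $f_{\mathfrak c}$ for the part of a series $f$ supported on $\mathfrak c$. The operator $\Theta_i$ commutes with $f\mapsto f_{\mathfrak c}$. Let $\rho_i$ replace the $[\lambda]$ and the $Y_{j,a}$, $j\ne i$, by $1$. It is injective on $\mathfrak c$, because the monomials $Y_{i,aq_i^{-1}}Y_{i,aq_i}$ are multiplicatively independent. It transforms $\Theta_i$ into the operator for $\mathfrak{sl}_2$ with parameter $q_i$.

Theorem \ref{FH} for $\mathfrak{sl}_2$ now gives $\Theta_i^2=\mathrm{Id}$. It also shows that $f\in\Y^{\mathrm{int}}$ is fixed by $\Theta_i$ if and only if every $\rho_i(f_{\mathfrak c})$ lies in the ring of $q_i$-characters of $\mathfrak{sl}_2$. We refer to \cite{H} for the description of the $q$-characters of integrable modules over quantum affinizations by such rank one conditions; it is not used below.

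\begin{thm}
Let $(i_1,\dots,i_\ell)$ be a reduced word and $f\in\Y^{\mathrm{int}}$. Then $\Theta_{i_1}\cdots\Theta_{i_\ell}(f)$ belongs to $\Y^{\mathrm{int}}$ if and only if $f$ is fixed by each of $\Theta_{i_1},\dots,\Theta_{i_\ell}$.
\end{thm}

\begin{proof}
One direction is clear. Suppose that $f_0:=\Theta_{i_1}\cdots\Theta_{i_\ell}(f)$ lies in $\Y^{\mathrm{int}}$, and put $i=i_\ell$. By induction on $\ell$, it is enough to show that $\Theta_i(f)=f$.

For $1\le r<\ell$, let $f_r=\Theta_{i_r}(f_{r-1})$, so that $f_{\ell-1}=\Theta_i(f)$. For $0\le r<\ell$, let $v_r=s_{i_{\ell-1}}\cdots s_{i_{r+1}}$. We claim that
$$
E_{v_r}(f_r)=E_{s_iv_r}(f_r)
$$
as formal series. For $r=0$ this follows from the assumption. For $r\ge1$ we have $v_{r-1}=v_rs_{i_r}$, and the roots $v_r(\alpha_{i_r})$ and $s_iv_r(\alpha_{i_r})$ are both positive, because the word is reduced. So the two sides for $r$ are obtained from the two sides for $r-1$ by the same termwise substitution. This proves the claim.

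Taking $r=\ell-1$, we see that $E_e\Theta_i(f)$ lies in $\tY^e\cap\tY^{s_i}$, as does $f$. The weights of the monomials in a coset $\mathfrak c$ differ by multiples of $\alpha_i$, so both $f_{\mathfrak c}$ and $E_e\Theta_i(f_{\mathfrak c})$ are finite sums. By Theorem \ref{one} for $\mathfrak{sl}_2$, the Laurent polynomial $\rho_i(f_{\mathfrak c})$ is invariant. This holds for every $\mathfrak c$, and hence $\Theta_i(f)=f$.
\end{proof}

\end{document}
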